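# Copy or Switch: A Short Proof of When Society Learns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why does observational learning continue for as long as private signals are useful? Kartik, Lee, Liu, and Rappoport (2024) answer with a general lower bound on long-run welfare. From it they characterize learning on networks, through stationary beliefs and through excludability. This paper gives a shorter proof of all three results, for Polish state spaces and general action sets. The proof follows the joint distribution of the state and one observed action. Equilibrium imposes linear inequalities on that distribution. These pass to a limit, where they say that beliefs are stationary. The argument needs no topology on beliefs, no continuity of value functions, and no uniform bound on welfare improvements.

**Keywords:** social learning; networks; information cascades; obedience; excludability.

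## 1. Introduction

In the social learning model of Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992), agents face the same decision one after another. Each has a private signal and sees some earlier choices. Kartik, Lee, Liu, and Rappoport (2024), henceforth KLLR, determine when such a society eventually chooses correctly. Learning obtains exactly when every belief at which a private signal is useless is also one at which knowing the state is useless. A condition on preferences and signals, *excludability*, guarantees this property.

KLLR's proof analyzes probability distributions over beliefs. Is that analysis needed? This paper shows that it can be bypassed, with no loss of generality.

The idea is easiest to see with finitely many states, actions, and signals. Let $L$ be the limit inferior of agents' expected payoffs. A late agent can secure nearly $L$ by copying the most recent action she observes. So, along a sequence of agents whose payoffs tend to $L$, the gain from any departure from copying is at most zero in the limit. Let $\pi$ be a limit point, along that sequence, of the joint distribution of the copied action $b$ and the state $\omega$. Its expected payoff is $L$. Writing $f$ for signal probabilities, the departure "replace $b$ by $a$ after signal $s$" gives

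$$\sum_\omega \pi(b,\omega)\,f(s|\omega)\,[u(a,\omega)-u(b,\omega)]\le 0\qquad\text{for all }a,b,s. \tag{1}$$

Thus, at the belief $\pi(\cdot\,|\,b)$, action $b$ is optimal whatever the signal. If knowing the state is useless at all such beliefs, then $b$ is correct with probability one, and $L$ is the full-information payoff.

**Obedience.** Inequality (1) is an obedience constraint. Because it is linear in $\pi$, it survives limits in general spaces too. The main adjustment is to record each action by its payoffs across states, which places all actions in a compact set. The same constraint also yields excludability directly: it says that the signals from states favoring $a$, weighted by the stakes, are dominated by those from states favoring $b$.

**Methodology.** KLLR establish their welfare bound in four stages:

1. They construct compact sets of beliefs, and use them to show that the Bayes-plausible distributions of beliefs form a compact set (their Lemmas 3 and 4).
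2. They prove continuity of the values of beliefs, before and after a signal, using a uniform convergence theorem (their Lemma 5 and Claim 1).
3. They obtain a minimum improvement outside each neighborhood of the stationary distributions.
4. They propagate that improvement by induction over generations of agents.

The proof below has none of these stages. Compactness is still used, but only to extract a convergent subsequence from distributions on a compact set times the state space, all with the same state marginal. No result of KLLR is invoked.

**Related literature.** The theorems and the concepts in their statements are KLLR's; numbered references are to the arXiv version of their paper. For the complete network, martingale arguments are available: see Smith and Sørensen (2000), Arieli and Mueller-Frank (2021), and Chen (2026). On general networks, comparing an agent's payoff with the payoff from imitation is the improvement principle of Banerjee and Fudenberg (2004), Acemoglu, Dahleh, Lobel, and Ozdaglar (2011), and Lobel and Sadler (2015).

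The closest simplification I know is in Zhao (2026), who studies action-dependent sampling with finitely many states and actions. Zhao avoids the induction by passing to a subsequence that attains the limit inferior of payoffs. Step 1 of my proof of Theorem 3 is that same device. Zhao then works with social beliefs and the value of a signal, an approach that in KLLR's general setting still calls for the first two stages above. The contribution here is to replace those stages by a limit of obedience constraints, and to derive the excludability theorem from the same constraints.

The tools have familiar sources. Obedience for a decision maker who also holds a private signal is as in Bergemann and Morris (2016). Describing actions by payoff vectors goes back to Blackwell (1953). Compactness of joint distributions with a fixed marginal is used by Milgrom and Weber (1985). Mossel, Mueller-Frank, Sly, and Tamuz (2020) also study social learning through a static limit object.

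## 2. Model

The state space $\Omega$ is Polish, and the action and signal spaces $A$ and $S$ are standard Borel. A *belief* is a Borel probability measure on $\Omega$. For a bounded Borel function $g$, write $\langle g,\mu\rangle:=\int g\,d\mu$.

Utility $u:A\times\Omega\to\mathbb R$ is measurable, with $|u|\le\bar u$. The family $\{u(a,\cdot)\}_{a\in A}$ is equicontinuous at each state, and an optimal action exists at each belief. Signals are drawn from a Markov kernel $F(\cdot|\omega)$, with $F(T|\omega)$ continuous in $\omega$ for each Borel $T\subseteq S$.

Given a belief $\mu$, let $P_\mu$ be the distribution of the signal and $\mu_s$ the posterior after signal $s$. Bayes' rule reads

$$\int F(T|\omega)\,g(\omega)\,d\mu(\omega)=\int_T\langle g,\mu_s\rangle\,dP_\mu(s). \tag{2}$$

**The game.** The state is drawn from a prior $\mu_0$. Agent $n=1,2,\ldots$ observes a signal $s_n$, a neighborhood $B_n\subseteq\{1,\ldots,n-1\}$, and the actions $(a_k)_{k\in B_n}$. She then chooses $a_n$, possibly at random. Given the state, signals are independent with law $F(\cdot|\omega)$. Neighborhoods are independent of each other, the state, the signals, and agents' randomizations. Equilibrium means Bayes Nash equilibrium, and $U_n:=\mathbb E[u(a_n,\omega)]$.

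*Remark 1.* These assumptions cover countable discrete state spaces. They also cover the general setting of KLLR's Appendix A, which further requires $\Omega$ to be sigma-compact and $F$ to be continuous in total variation. Remark 2 treats discontinuous utilities and signals.

**Adequate learning.** The values of a belief without and with knowledge of the state are

$$u(\mu):=\max_{a\in A}\langle u(a,\cdot),\mu\rangle,\qquad u^*(\mu):=\int\sup_{a\in A}u(a,\omega)\,d\mu(\omega).$$

Learning is *adequate* if $U_n\to u^*(\mu_0)$ for all priors and equilibria, and *inadequate* otherwise. A *choice set* is a Borel subset of $A$ in which each belief has an optimal action. Learning for a choice set refers to the game restricted to that set, which satisfies all the assumptions above.

**Expanding observations.** Let $m_n:=\max B_n$, with $m_n:=0$ if $B_n$ is empty. Assume throughout that

$$\Pr(m_n\le M)\to0\quad\text{for every }M. \tag{3}$$

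## 3. Characterizations of Learning

### 3.1. Stationary Beliefs and Adequate Knowledge

A belief $\mu$ is *stationary* if some action optimal at $\mu$ is also optimal at $\mu_s$ for $P_\mu$-almost every $s$. It has *adequate knowledge* if some action is optimal in every state in its support.

The states in which a given action is optimal form a closed set. So adequate knowledge is equivalent to some action being optimal in $\mu$-almost every state, and hence to $u(\mu)=u^*(\mu)$.

**Theorem 1** (KLLR, Theorem 1). *Learning is adequate if and only if every stationary belief has adequate knowledge.*

The substance is in the "if" direction, which follows from the welfare bound of Section 4.

### 3.2. Excludability

Let $\Omega'$ and $\Omega''$ be disjoint Borel sets of states. Call $\Omega'$ *distinguishable* from $\Omega''$ if

$$P_\mu\{s:\mu_s(\Omega')>1-\varepsilon\}>0$$

for every $\varepsilon>0$ and every belief $\mu$ on $\Omega'\cup\Omega''$ with $\mu(\Omega')>0$. Put $\Omega_{a,b}:=\{\omega:u(a,\omega)>u(b,\omega)\}$. *Excludability* holds if $\Omega_{a,b}$ is distinguishable from $\Omega_{b,a}$ for all actions $a,b$.

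**Theorem 2** (KLLR, Theorems 2 and 2′).

1. *Under excludability, learning is adequate for every choice set.*
2. *If $\Omega_{a,b}$ is not distinguishable from $\{\omega:u(b,\omega)-u(a,\omega)>\delta\}$ for some $\delta>0$, then learning is inadequate for the choice set $\{a,b\}$.*

With finitely many states, the second set in part 2 equals $\Omega_{b,a}$ for small $\delta$. Any failure of excludability then makes learning inadequate for some choice set.

## 4. The Welfare Bound Behind Theorem 1

A *stationary splitting* of $\mu_0$ is a random belief $\mu$ that has mean $\mu_0$ and is almost surely stationary. KLLR's *cascade utility* $u_*(\mu_0)$ is the infimum of $\mathbb E[u(\mu)]$ over stationary splittings.

**Theorem 3.** *In every equilibrium, some stationary splitting $\mu$ of $\mu_0$ satisfies $\mathbb E[u(\mu)]=\liminf_nU_n$. In particular, $\liminf_nU_n\ge u_*(\mu_0)$.*

The inequality is KLLR's Theorem 3. The splitting is the posterior given the copied action, under a limit distribution like the one in (1).

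To take that limit with a general action set, identify $a$ with its *payoff profile* $u(a,\cdot)$. Let $K$ be the closure of the set of profiles under pointwise convergence. A profile $v\in K$ satisfies *obedience* at $\mu$ against action $a$ and signal event $T$ if

$$\int F(T|\omega)\,[u(a,\omega)-v(\omega)]\,d\mu(\omega)\le0. \tag{4}$$

In words, switching from $v$ to $a$ when the signal falls in $T$ does not pay. A limit profile $v$ need not come from any action. Lemma 2 shows that this is harmless: if $v$ is obedient at $\mu$, then any action optimal at $\mu$ does just as well after almost every signal.

## 5. Concluding Remarks

Three features of the argument deserve comment.

First, an agent need not know whom she copies. The proof works for any observed action whose index satisfies (3) and is independent of the state, the signals, and earlier actions. Copying a uniformly drawn neighbor gives KLLR's extension to anonymous sampling, provided that neighbor's index satisfies (3).

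Second, optimality is tested only against the copy-or-switch rules in the appendix. The proof of Theorem 3 therefore applies to any strategy profile in which no such rule beats agent $n$'s strategy by more than $\varepsilon_n$, where $\varepsilon_n\to0$.

Lastly, the argument gives no rate of convergence. Nor does it characterize learning at a single prior, a question studied by Chen (2026).

## References

Acemoglu, D., M. A. Dahleh, I. Lobel, and A. Ozdaglar (2011): "Bayesian Learning in Social Networks," *Review of Economic Studies*, 78, 1201–1236.

Arieli, I., and M. Mueller-Frank (2021): "A General Analysis of Sequential Social Learning," *Mathematics of Operations Research*, 46, 1235–1249.

Banerjee, A. (1992): "A Simple Model of Herd Behavior," *Quarterly Journal of Economics*, 107, 797–817.

Banerjee, A., and D. Fudenberg (2004): "Word-of-Mouth Learning," *Games and Economic Behavior*, 46, 1–22.

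Bergemann, D., and S. Morris (2016): "Bayes Correlated Equilibrium and the Comparison of Information Structures in Games," *Theoretical Economics*, 11, 487–522.

Bikhchandani, S., D. Hirshleifer, and I. Welch (1992): "A Theory of Fads, Fashion, Custom, and Cultural Change as Informational Cascades," *Journal of Political Economy*, 100, 992–1026.

Blackwell, D. (1953): "Equivalent Comparisons of Experiments," *Annals of Mathematical Statistics*, 24, 265–272.

Chen, X. (2026): "Herding with Multiple States," arXiv:2611.13632.

Kallenberg, O. (2002): *Foundations of Modern Probability*, 2nd ed., Springer.

Kartik, N., S. Lee, T. Liu, and D. Rappoport (2024): "Beyond Unbounded Beliefs: How Preferences and Information Interplay in Social Learning," *Econometrica*, 92, 1033–1062; arXiv:2103.02754.

Kechris, A. S. (1995): *Classical Descriptive Set Theory*, Springer.

Lobel, I., and E. Sadler (2015): "Information Diffusion in Networks Through Social Learning," *Theoretical Economics*, 10, 807–851.

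Milgrom, P. R., and R. J. Weber (1985): "Distributional Strategies for Games with Incomplete Information," *Mathematics of Operations Research*, 10, 619–632.

Mossel, E., M. Mueller-Frank, A. Sly, and O. Tamuz (2020): "Social Learning Equilibria," *Econometrica*, 88, 1235–1267.

Smith, L., and P. Sørensen (2000): "Pathological Outcomes of Observational Learning," *Econometrica*, 68, 371–398.

Zhao, Z. (2026): "Social Learning with Selective Sampling," arXiv:2608.16599. The subsequence argument is in Appendix D.3 of the version titled "Social Learning against Garbling."

## Appendix A. Proofs of the Backbone Results

Besides elementary topology and measure theory, the proofs use two textbook facts about Polish spaces (see Kallenberg, 2002). Regular conditional distributions exist. And, by Prohorov's theorem, each Borel probability measure is tight and each tight sequence of them has a weakly convergent subsequence.

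### A.1. Payoff Profiles and Obedience

The first lemma is a form of the Arzelà–Ascoli theorem.

**Lemma 1.** *The set $K$ is compact and metrizable, $(v,\omega)\mapsto v(\omega)$ is continuous, and $a\mapsto u(a,\cdot)$ is Borel. There is a countable $D\subseteq A$ such that, for every belief $\mu$,*

$$u(\mu)=\sup_{a\in D}\langle u(a,\cdot),\mu\rangle=\sup_{v\in K}\langle v,\mu\rangle. \tag{5}$$

**Proof.** As a closed subset of $[-\bar u,\bar u]^\Omega$, $K$ is compact. Equicontinuity passes to pointwise limits, so $K$ is equicontinuous and $v(\omega)$ is jointly continuous. Restriction to a countable dense set of states is then a continuous injection of $K$ into a countable product of intervals. By compactness it is an embedding, which gives metrizability and the Borel property.

Choose a countable $D$ whose profiles are dense in $K$. Each $v\in K$ is the pointwise limit of a sequence of these profiles, so bounded convergence gives (5). ∎

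Fix a countable algebra $\mathcal T$ that generates the Borel sets of $S$.

**Lemma 2.** *If $v\in K$ satisfies (4) at $\mu$ for all $a\in D$ and $T\in\mathcal T$, then $\mu$ is stationary and $u(\mu)=\langle v,\mu\rangle$.*

**Proof.** Fix $a\in D$. By (2) and (4), the function $s\mapsto\langle u(a,\cdot)-v,\mu_s\rangle$ has nonpositive $P_\mu$-integral over each $T\in\mathcal T$. The monotone class theorem extends this to all Borel $T$, so the function is nonpositive almost everywhere.

Let $b$ be optimal at $\mu$. Since $D$ is countable, (5) gives

$$\langle u(b,\cdot),\mu_s\rangle\le u(\mu_s)\le\langle v,\mu_s\rangle\qquad\text{for }P_\mu\text{-almost every }s.$$

The left side averages to $u(\mu)$. The right side averages to $\langle v,\mu\rangle$, which is at most $u(\mu)$ by (5). So the averages coincide, and both inequalities are equalities almost everywhere. In particular, $b$ is optimal at $\mu_s$ for almost every $s$. ∎

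### A.2. Proofs of the Theorems

Each proof uses the one before it.

**Proof of Theorem 3.** Let $L:=\liminf_nU_n$.

*Step 1: Copy.* Fix an arbitrary action $a_0$ and put $U_0:=\mathbb E[u(a_0,\omega)]$. Agent $n$ can play $a_{m_n}$. Since $m_n$ is independent of the state and earlier actions, this earns

$$W_n:=\mathbb E[u(a_{m_n},\omega)]=\sum_{m<n}\Pr(m_n=m)\,U_m.$$

Boundedness and (3) give $\liminf_nW_n\ge L$, and equilibrium gives $W_n\le U_n$. Pass to a subsequence along which $U_n\to L$. Along it, $W_n\to L$ as well.

*Step 2: Switch.* Let $v_n:=u(a_{m_n},\cdot)$, and let $\pi_n$ be the law of $(v_n,\omega)$ on $K\times\Omega$. These laws are tight, because $K$ is compact and their state marginal is always $\mu_0$. Along a further subsequence they converge weakly to some $\pi$. Its state marginal is $\mu_0$, and

$$\int v(\omega)\,d\pi=\lim W_n=L.$$

Take $a\in D$, $T\in\mathcal T$, and a continuous $h:K\to[0,1]$. Consider this rule for agent $n$: if $s_n\in T$, switch to $a$ with probability $h(v_n)$; in all other cases, copy. Conditional on $(v_n,\omega)$, her signal has law $F(\cdot|\omega)$. As the rule cannot beat her equilibrium payoff,

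$$\int h(v)\,F(T|\omega)\,[u(a,\omega)-v(\omega)]\,d\pi_n\le U_n-W_n.$$

The integrand is bounded and continuous, and the right side tends to zero. Hence

$$\int h(v)\,F(T|\omega)\,[u(a,\omega)-v(\omega)]\,d\pi\le0. \tag{6}$$

*Step 3: Condition.* Let $(v,\omega)$ have law $\pi$, and let $\mu^v$ be the conditional distribution of $\omega$ given $v$. Write $\psi_{a,T}(v)$ for the left side of (4) at the belief $\mu^v$. Then (6) says that $\mathbb E[h(v)\psi_{a,T}(v)]\le0$ for every continuous $h:K\to[0,1]$. Such functions approximate the indicator of $\{\psi_{a,T}>0\}$ in $L^1$, so $\psi_{a,T}(v)\le0$ almost surely.

There are only countably many pairs $(a,T)$. By Lemma 2, almost surely $\mu^v$ is stationary and $u(\mu^v)=\langle v,\mu^v\rangle$. The mean of $\mu^v$ is $\mu_0$, so it is a stationary splitting, and

$$\mathbb E[u(\mu^v)]=\mathbb E\langle v,\mu^v\rangle=\int v(\omega)\,d\pi=L.\qquad∎$$

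**Proof of Theorem 1.** Suppose every stationary belief has adequate knowledge. For the splitting in Theorem 3, linearity of $u^*$ gives

$$\liminf_nU_n=\mathbb E[u(\mu)]=\mathbb E[u^*(\mu)]=u^*(\mu_0).$$

Since $U_n\le u^*(\mu_0)$ for all $n$, learning is adequate.

Conversely, let the prior be a stationary belief without adequate knowledge, and let $b$ be optimal after almost every signal. It is an equilibrium for everyone always to play $b$, because observed actions then carry no information. In that equilibrium, $U_n=u(\mu_0)<u^*(\mu_0)$ for all $n$. ∎

**Proof of Theorem 2.** Observe first that $\Omega'$ fails to be distinguishable from $\Omega''$ if and only if there are finite measures $\nu'\ne0$ on $\Omega'$ and $\nu''$ on $\Omega''$ with

$$\int F(T|\omega)\,d\nu'\le\int F(T|\omega)\,d\nu''\qquad\text{for all Borel }T. \tag{7}$$

Indeed, failure means that $\varepsilon\mu_s(\Omega')\le(1-\varepsilon)\mu_s(\Omega'')$ almost surely, for some $\varepsilon\in(0,1)$ and some belief $\mu$ on $\Omega'\cup\Omega''$ with $\mu(\Omega')>0$. By (2), this is (7) with $\nu'=\varepsilon\mu|_{\Omega'}$ and $\nu''=(1-\varepsilon)\mu|_{\Omega''}$. For the converse, take $\mu$ proportional to $\nu'+\nu''$ and $\varepsilon=1/2$.

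*Part 1.* Fix a choice set and a belief $\mu$ that is stationary for it, with $b$ optimal after almost every signal. Take any $a$ in the choice set and put $g:=u(a,\cdot)-u(b,\cdot)$. Then $\langle g,\mu_s\rangle\le0$ almost surely. By (2), inequality (7) holds for the measures $d\nu'=g^+d\mu$ on $\Omega_{a,b}$ and $d\nu''=g^-d\mu$ on $\Omega_{b,a}$.

Excludability forces $\nu'=0$. The open set $\Omega_{a,b}$ is therefore $\mu$-null and misses the support of $\mu$. As $a$ was arbitrary, $\mu$ has adequate knowledge, and Theorem 1 applies.

*Part 2.* Take $\nu'$ and $\nu''$ satisfying (7) for the two sets in the statement. Setting $T=S$ shows that $\nu''\ne0$. Let $\mu:=c\,(\delta\nu'+2\bar u\,\nu'')$, where $c>0$ normalizes the mass to one. The difference $u(a,\cdot)-u(b,\cdot)$ is at most $2\bar u$ on the first set and below $-\delta$ on the second. So, for every $T$,

$$\int F(T|\omega)[u(a,\omega)-u(b,\omega)]\,d\mu\le2\bar u\delta c\left(\int F(T|\omega)\,d\nu'-\int F(T|\omega)\,d\nu''\right)\le0.$$

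By Lemma 2 with $v=u(b,\cdot)$, the belief $\mu$ is stationary for $\{a,b\}$. Each of the two actions is strictly worse than the other with positive $\mu$-probability, so $\mu$ lacks adequate knowledge. Theorem 1 completes the proof. ∎

*Remark 2.* Suppose $F$ is an arbitrary Markov kernel. Suppose also that the payoff profiles are equicontinuous only within each cell of a countable Borel partition of $\Omega$, which covers KLLR's Condition 1. All three theorems continue to hold, with adequate knowledge read in its almost-everywhere form.

To see this, recall that a Borel map from a Polish space to a second countable space is continuous for some finer Polish topology with the same Borel sets (Kechris, 1995, Theorem 13.11). Apply this to the map that sends $\omega$ to the index of its cell and the numbers $(F(T|\omega))_{T\in\mathcal T}$. In the new topology the cells are open, so the profiles are equicontinuous. Moreover, $F(T|\cdot)$ is continuous for $T\in\mathcal T$, which is the only continuity of $F$ used above. The statements of the theorems depend only on the Borel sets, so they carry back to the original space.
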